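\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{starthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\chat}{\widehat{\mathbb C}}
\newcommand{\calq}{\mathcal Q}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Counting Herman Rings]{Counting Herman Rings for Meromorphic Maps with
Finitely Many Singular Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many cycles of Herman rings a meromorphic map with at most $q$
singular values can have. The maximum is $0$ when $q\le 3$ and
$\lfloor (q-1)/2\rfloor$ when $q\ge 4$, both for rational maps and for
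transcendental ones. This contains Shishikura's bound in terms of the degree and
the recent theorem of Fu, Su and Yang on rational maps with three critical
values. We also construct a Herman ring for a function that has four asymptotic
values and no critical points. The method is to place the singular values in the
dynamic plane of a model map, where they become free parameters.
\end{abstract}

\section{Introduction}

Each periodic Fatou component places a demand on the singular values of a map.
For a Herman ring the demand is that their orbits accumulate on its entire
boundary. It is therefore natural to ask how many rings a given number of
singular values can support. This paper answers that question.

For rational maps the subject began with Herman's examples and Shishikura's
surgery. Shishikura showed that each cycle of rings accounts for two critical
points, and he found the best bound in terms of the degree. The degree can be
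large while the number of critical values is small, and in that direction two
cases have been settled.

\begin{starthm}[Herman Rings of Rational Maps]
A rational map of degree $d\geq2$ has at most $d-2$ cycles of Herman rings, and
this is sharp {\rm\cite{Shi}}. It has none if it has only two critical points
{\rm\cite{Mil}}, or more generally at most three critical values
{\rm\cite{FSY}}.
\end{starthm}

A transcendental map has no degree, and the number of singular values is the
usual substitute. Zheng \cite{Zh} proved that when this number is finite, so is
the number of rings. Transcendental examples were constructed in \cite{DF,FP};
see \cite{CGN} for a survey. As far as we know, the largest number of cycles
allowed by $q$ singular values had not been determined for any $q\ge4$, even
for rational maps. Our main result gives it for all $q$.

\begin{starthm}[Main Counting Theorem]
Let $f$ be a rational map of degree at least two or a transcendental meromorphic
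function, with at most $q$ singular values. The number of cycles of Herman rings
of $f$ is at most
\[
h(q)=\begin{cases}0,& q\le3,\\ \lfloor (q-1)/2\rfloor,& q\ge4.\end{cases}
\]
For every $q\ge4$ this number is attained by a rational map and by a
transcendental one.
\end{starthm}

Since a rational map has at most $2d-2$ critical values, the theorem recovers the
bound $d-2$. Shishikura's extremal maps use $2n+2$ critical points for $n$
cycles. The theorem shows that $2n+1$ critical \emph{values} are enough as soon
as $n\ge2$. The exceptional case $n=1$ is explained by the next result.

\begin{starthm}[Separation Theorem]
Let $f$ be as above. Every cycle of Herman rings of $f$ contains a ring whose
invariant curves, if they avoid the singular orbits, have at least two singular
values on each side.
\end{starthm}

In particular, a function whose Schwarzian derivative is a polynomial of degree
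at most one has no Herman rings. One might expect the same for every polynomial
Schwarzian, because such functions have no critical points. This already fails
in degree two.

\begin{starthm}[Nevanlinna Ring Theorem]
There is a meromorphic function with no critical points and exactly four
asymptotic values that has a Herman ring. Its Schwarzian derivative is a
quadratic polynomial.
\end{starthm}

Our method resembles the technique that Chen, Jiang and Keen \cite{CJK}
developed, following Goldberg and Keen \cite{GK}, to describe the shift locus of
maps with two asymptotic values. They treat a singular value as a point that
moves freely in a Fatou component of a model map. They then build a covering with
that singular value and recover a meromorphic function by quasiconformal surgery
and Nevanlinna's theorem. Like them, we use that theorem, here for the ring without critical points. For the upper bound we
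replace one side of one ring by a model Siegel disk, and each singular value on
that side becomes a free parameter. For the examples we glue model planes, choose
where their singular values are to go, and uniformize.

Capping and gluing along invariant curves are due to Shishikura \cite{Shi}. We
count parameters with quadratic differentials, by the method of Epstein
\cite{Ep}, and with the invariant Beltrami differentials of \cite{McS}. The
Arnold--Risler theorem was applied to Herman rings in \cite{BFGH}.

The paper has two parts. Part 1 contains the background and two lemmas about the
sides of a ring. Part 2 proves the Separation Theorem, the upper bound, its
sharpness, and the Nevanlinna Ring Theorem, in that order.

\part{Background}

\section{Basic Dynamics}

A \emph{map} is a rational function of degree at least two, or a function
meromorphic on the sphere $\chat$ minus one point, where it has an essential
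singularity. A M\"obius conjugacy moves that point to infinity. The
\emph{singular values} of $f$ are its critical and asymptotic values in $\chat$.
We assume that they form a finite set $S$, so that $f$ is a covering over
$\chat\setminus S$.

We write $J$ for the Julia set and refer to \cite{Berg} for the following facts.
Repelling periodic points are dense in $J$. Every open set that meets $J$ has
points whose orbits enter any prescribed nonempty open set. By the first fact and
the Schwarz--Pick lemma:
\begin{equation}\label{fatou}
\text{a hyperbolic domain that an iterate of $f$ maps into itself misses $J$.}
\end{equation}

A \emph{Herman ring} of period $p$ is a Fatou component $U$ with a conformal map
$u$ onto a round annulus of finite modulus such that $u\circ f^p=\la u$, where
$|\la|=1$ and $\la$ is not a root of unity. The map $f$ sends each ring of a
cycle conformally onto the next. It preserves the quadratic differential
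$du^2/u^2$, which is thereby defined on the whole cycle.

For a finite set $A\subset\chat$ with $|A|\ge3$, let $Q(A)$ be the space of
meromorphic quadratic differentials whose poles are simple and lie in $A$. Its
dimension is $|A|-3$. The push-forward $f_*\varphi$ of an integrable differential
is the sum of its pull-backs under all inverse branches of $f$. The sum converges
in $L^1$, and $|f_*\varphi|\le f_*|\varphi|$ as measures.

\subsection{Three classical theorems}

\begin{thm}[Nevanlinna \cite{Nev}]\label{nev}
A simply connected Riemann surface spread over $\chat$, with $k$ logarithmic
branch points, $2\le k<\infty$, and no other branch points, is conformally
equivalent to $\CC$. The projection is then a meromorphic function whose
Schwarzian derivative is a polynomial of degree $k-2$.
\end{thm}

\begin{thm}[Bers \cite{Bers}]\label{bers}
Let $E_0\subset\chat$ be infinite, with closure $E$. Every integrable holomorphic
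quadratic differential on $\chat\setminus E$ is a limit, in
$L^1(\chat\setminus E)$, of elements of spaces $Q(A)$ with $A\subset E_0$ finite.
\end{thm}

\begin{thm}[Arnold \cite{Arn}, Risler \cite{Ris}]\label{arnold}
Let $\theta$ be Diophantine, and consider the Banach space of bounded holomorphic
functions on $\{\zeta\in\CC/\ZZ:|\Im\zeta|<1\}$. On a neighborhood of $0$ in this
space there is a holomorphic function $\ell$, with $\ell(0)=0$, such that
\[ \zeta\mapsto\zeta+\theta+\ell(\psi)+\psi(\zeta) \]
has an invariant annulus, homotopic to $\RR/\ZZ$, on which it is conformally
conjugate to translation by $\theta$.
\end{thm}

\section{The sides of a Herman ring}\label{sides}

Fix $n\ge1$ distinct cycles of Herman rings of $f$. In one ring of each cycle
choose a curve $\{|u|=\mathrm{const}\}$, and let $\Gamma$ be the union of these
curves and their forward images. The singular orbits are countable, so we can
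choose $\Gamma$ to avoid them. Each ring of the $n$ cycles contains exactly one
curve of $\Gamma$.

Every component of $\chat\setminus\Gamma$ meets $J$. Indeed, it contains half of
a ring, and hence the part of the boundary of that half which lies in $J$.

\begin{definition}
A \emph{side} is a component of the complement of a single curve of $\Gamma$. It
is \emph{thin} if it contains at most one singular value and \emph{thick}
otherwise. Since $f$ is univalent near each curve $\gamma$, it takes a collar in
a side $D$ of $\gamma$ to a collar in a side of $f(\gamma)$. We call the latter
side the \emph{successor} of $D$.
\end{definition}

Passing to the successor permutes the sides. The first return map of a ring is a
rotation, so no iterate exchanges the two sides of a curve.

\begin{lemma}\label{thin}
If the successor $D'$ of $D$ is thin, then $f$ is defined on all of $D$ and maps
it conformally onto $D'$.
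\end{lemma}

\begin{proof}
Choose $s\in D'$ so that $D'\setminus\{s\}$ contains no singular value. A loop
close to $\partial D'$ generates the fundamental group of $D'\setminus\{s\}$, and
it lifts to a closed loop close to $\partial D$. The corresponding inverse branch
of $f$ is therefore single valued on $D'\setminus\{s\}$. Being univalent, it
extends to $s$. Its value at $s$ is not an essential singularity, because $f$ is
injective on a punctured neighborhood of that value. The branch also extends to a
homeomorphism $\partial D'\to\partial D$, so its image is $D$.
\end{proof}

\begin{lemma}\label{thick}
Every cycle of sides contains a thick side. Moreover, there is a thick side that
contains no curve of $\Gamma$.
\end{lemma}

\begin{proof}
If all the sides in a cycle were thin, lemma~\ref{thin} would show that an
iterate maps one of them into itself. This contradicts \eqref{fatou}, since every
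side meets $J$.

As $\Gamma$ has finitely many curves, some side contains none of them. If this
side is thin, its predecessor is mapped into it and so also contains no curve of
$\Gamma$. We go backward in this way until we reach a thick side.
\end{proof}

\part{The Number of Herman Rings}

\section{Separation of the singular values}

\begin{proof}[Proof of the Separation Theorem]
Take $\Gamma$ to consist of the curves of one cycle, and suppose that each curve
has a thin side. No curve has two thin sides, for then lemma~\ref{thin} would
make $f$ a homeomorphism of the sphere. Two thick sides always intersect, since
otherwise one would lie in the thin side opposite the other.

Let $\mathcal D$ be the set of thick sides with thin successor. It is nonempty by
lemma~\ref{thick}, and $f$ is univalent on each of its members. Two members
cannot cover the sphere, as $f$ would then be rational with no critical points.
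Thus $\mathcal D$ is totally ordered by inclusion. Let $D$ be its largest member,
and let $E_0$ be the side opposite $D$.

Let $k\ge1$ be maximal such that the first $k$ successors of $D$ are thin, and
let $E_1$ be the side opposite the $k$th successor. Then $E_1$ is thick and its
successor is thin, so $E_1\in\mathcal D$. Also $E_1\ne D$, because $f^k$ does not
exchange the sides of a curve. Hence $\overline{E_1}\subset D$. By
lemma~\ref{thin},
\[ R=f^k:\ \chat\setminus\overline{E_0}\longrightarrow
\chat\setminus\overline{E_1} \]
is a conformal isomorphism.

Define $E_{j+1}=R(E_j)$ as long as $\overline{E_j}$ misses $\overline{E_0}$.
Since $R$ is injective, the sides $E_1,E_2,\dots$ have pairwise disjoint
closures. There are finitely many sides, so there is a first $m\ge2$ for which
$\overline{E_m}$ meets $\overline{E_0}$. Both of these closed disks miss $E_1$,
so one contains the other. Now $R$ maps
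\[ \Omega_0=\chat\setminus\bigcup_{j=0}^{m-1}\overline{E_j}
\qquad\text{conformally onto}\qquad
\Omega_1=\chat\setminus\bigcup_{j=1}^{m}\overline{E_j}, \]
and one of these domains contains the other.

Suppose $\Omega_0\subsetneq\Omega_1$. Then $R^{-1}$ is a self-map of $\Omega_1$
that strictly decreases hyperbolic length. It permutes the homotopy classes of
the $m$ boundary curves cyclically. Thus $R^{-m}$ shortens the closed geodesic
homotopic to $\partial E_1$ without changing its class, which is impossible.

Therefore $R(\Omega_0)\subset\Omega_0$, and $\Omega_0$ misses $J$ by
\eqref{fatou}. But $\Omega_0$ is connected and meets the two distinct rings that
contain $\partial E_0$ and $\partial E_1$. This is a contradiction.
\end{proof}

It follows that a map with at most three singular values has no Herman rings.
For rational maps this is the theorem of \cite{FSY}.

\section{The upper bound}

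We keep the notation of section~\ref{sides} and let $q=|S|$.

\begin{prop}\label{count}
Let $D$ be a side that contains no curve of $\Gamma$, and suppose that it
contains $m\ge1$ singular values. Then $2n-1+m\le q$.
\end{prop}

By lemma~\ref{thick} we may take $m\ge2$, and so $2n+1\le q$. Together with the
Separation Theorem, this is the upper bound in the Main Counting Theorem. The
proof of the proposition has three steps.

\begin{enumerate}
\item We make $D$ into a Siegel disk of a model map $g$. Orbits that enter $D$
stay there.
\item We define a space $\calq$ of quadratic differentials with one extra
dimension for each of the $n$ cycles, and show that $\mathrm{id}-g_*$ is
injective on it.
\item We find $n-1+m$ independent linear conditions on the image. There is one
for the modulus of each remaining cycle, and one for the position of each
singular value in the Siegel disk.
\end{enumerate}

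\subsection{The Model Space}

Let $\gamma_0=\partial D$, let $U$ be the ring containing it, let $p$ be the
period of $U$, and set $\gamma_j=f^j(\gamma_0)$. We call this cycle
\emph{special} and the other $n-1$ cycles \emph{ordinary}. Of all the rings in
the $n$ cycles, only $U$ meets $D$.

Normalize the coordinate on $U$ so that $|u|=1$ on $\gamma_0$ and $|u|<1$ on
$U\cap D$. Keep $u$ on $U\setminus D$ and on a thin collar of $\gamma_0$ in $D$.
Extend it from this collar to a diffeomorphism $\overline D\to\overline\DD$ that
sends the singular values in $D$ to points with distinct moduli
$0<r_1<\dots<r_m<1$. Then $u$ maps $D\cup U$ onto a disk of finite radius
$r_{m+1}>1$. Let $o=u^{-1}(0)$, and let $\rho:D\to D$ be the rotation
$u\mapsto\la u$ that extends $f^p|\gamma_0$. The \emph{model map} is
\[ g=f\ \text{ on }\chat\setminus D,\qquad g=\rho\ \text{ on }D. \]
When $p>1$ it is discontinuous along $\gamma_0$.

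We now change the complex structure. On $D$ we use the one defined by $u$. At a
point whose orbit first enters $D$ at time $k$ we use the pull-back of that
structure by $f^k$. Elsewhere we keep the standard structure. The dilatation is
bounded, so by the measurable Riemann mapping theorem the result is again a
Riemann sphere. The structure has not changed near $\Gamma$, on the ordinary
rings, or on $U\setminus D$. For the rest of this section we use the new
structure. With respect to it, $f$ is holomorphic outside $D$ and near $\Gamma$,
the rotation $\rho$ is holomorphic, and $u$ is a conformal coordinate on
$D\cup U$.

For $N\ge2$ set
\[ A_N=\{o\}\cup\bigcup_{0\le j<N}g^j(S), \]
where an orbit stops if it reaches an essential singularity. These sets miss
$\Gamma$, and
\begin{equation}\label{growth}
A_{N+1}\supset S\cup g(A_N),\qquad |A_{N+1}|\le|A_N|+q.
\end{equation}
Let $E$ be the closure of $\bigcup_N A_N$. Define annuli
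$B_1,\dots,B_{n-1+m}$ as follows. The first $m$ are
\[ B_l=\{z\in D\cup U: r_l<|u(z)|<r_{l+1}\}, \]
and the others are rings, one from each ordinary cycle.

\begin{lemma}\label{boundary}
The boundary of each $B_l$ lies in $E$.
\end{lemma}

\begin{proof}
The circles $|u|=r_l$ with $l\le m$ are closures of singular orbits of $\rho$.
Any other boundary point $z$ lies in $J\setminus\overline D$. For such a point we
adapt Fatou's classical argument, which we may carry out in the original complex
structure.

Suppose $V$ is a disk about $z$ that misses $E\cup\Gamma$. Choose
$w\in V\cap B_l$, and let $w_0=w,w_1,w_2,\dots$ be its backward orbit within its
cycle of rings. No $w_k$ lies in $D$. We claim that for each $k$ there is a
branch $h_k$ of $f^{-k}$ on $V$ with $h_k(w)=w_k$.

Assume that $h_0,\dots,h_k$ exist. Their images miss $\Gamma$, because $V$ does.
Each image is connected and contains a point outside $D$, so it misses $D$. If
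$h_k(V)$ contained a singular value, the $g$-orbit of that value would reach $V$,
contrary to the choice of $V$. Hence $h_{k+1}$ exists.

The maps $h_k$ omit $D$ and so form a normal family. A subsequence tends to the
identity near $w$, and therefore on $V$. The corresponding iterates $f^k$ then
tend to the identity near $z$. This is impossible, because repelling periodic
points accumulate at $z$.
\end{proof}

\subsection{Quadratic differentials with jumps}

For each cycle of curves choose one of its two cycles of sides and call these
sides \emph{inner}. For the special cycle choose the one that contains $D$. The
\emph{jump} of a differential along a curve is its boundary value from the other
side minus its boundary value from the inner side.

Let $\calq$ be the space of meromorphic quadratic differentials $\varphi$ on
$\chat\setminus\Gamma$ that continue holomorphically across each curve from
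either side, and that satisfy the following conditions.
\begin{enumerate}
\item[(a)] The poles lie in $A_N$. They are simple, except that the pole at $o$
may be double.
\item[(b)] Along each ordinary cycle the jump is $c\,du^2/u^2$, with one constant
$c$ for each cycle.
\item[(c)] There is no jump along $\gamma_0$, and for $1\le j<p$ the jump along
$\gamma_j$ is $(f^j|\gamma_0)_*(\varphi|\gamma_0)$.
\end{enumerate}

\begin{lemma}\label{dimension}
$\dim\calq\ge|A_N|-3+n$.
\end{lemma}

\begin{proof}
Choose a global coordinate $z$ in which $0,1,\infty\in A_N$. Given analytic jumps
$\kappa(z)\,dz^2$ along $\Gamma$, and with the curves suitably oriented, the
Cauchy integral
\[ \frac{dz^2}{2\pi i\,z(z-1)}\int_\Gamma
\frac{\zeta(\zeta-1)\kappa(\zeta)}{\zeta-z}\,d\zeta \]
has these jumps and has at most simple poles, at $0,1,\infty$. Let $\calq_0$ be
defined like $\calq$, but with no jumps along the special cycle. The double pole
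and the $n-1$ constants in (b) can be prescribed freely, so
$\dim\calq_0=|A_N|-3+n$.

Let $\mathcal B$ be the Banach space of continuous differentials
$\psi(z)\,dz^2$ on $\gamma_0$. For $\psi\in\mathcal B$ let $C\psi$ be the Cauchy
integral of the jumps $(f^j|\gamma_0)_*\psi$ along the curves $\gamma_j$,
$1\le j<p$. It is holomorphic on a fixed neighborhood of $\gamma_0$ and bounded
there by a constant times $\|\psi\|$. Hence $\psi\mapsto(C\psi)|\gamma_0$ is a
compact operator on $\mathcal B$. It follows that
\[ \calq_0\oplus\mathcal B\to\mathcal B,\qquad
(\varphi_0,\psi)\mapsto\psi-(\varphi_0+C\psi)|\gamma_0, \]
is Fredholm of index $\dim\calq_0$, and its kernel has at least that dimension.

For $(\varphi_0,\psi)$ in the kernel, $\psi$ is analytic and
$\varphi=\varphi_0+C\psi$ belongs to $\calq$. The pair can be recovered from
$\varphi$, since $\psi=\varphi|\gamma_0$.
\end{proof}

Write $D^c=\chat\setminus D$. For $\varphi\in\calq$ define
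\[ g_*\varphi=f_*(\varphi\,1_{D^c})+\rho_*(\varphi\,1_D),\qquad
\nabla\varphi=\varphi-g_*\varphi. \]

\begin{lemma}\label{injective}
The operator $\nabla$ maps $\calq$ injectively into $Q(A_{N+1})$.
\end{lemma}

\begin{proof}
Consider a small disk that misses $A_{N+1}$. All inverse branches of $f$ exist on
it. If the disk misses $\Gamma$, so do their images. If it is centered on
$\Gamma$, exactly one branch has an image that meets $\Gamma$, since
$f:\Gamma\to\Gamma$ is a homeomorphism. Each of the other branches contributes
either zero or a holomorphic term to $f_*(\varphi1_{D^c})$. The sum of these
terms converges in $L^1$, so it is holomorphic. Thus $f_*(\varphi1_{D^c})$ is
holomorphic off $\Gamma\cup A_{N+1}$, and its jump along $f(\gamma)$ is the
push-forward of the jump of $\varphi1_{D^c}$ along $\gamma$.

The jump of $\varphi1_{D^c}$ along $\gamma_0$ is $\varphi|\gamma_0$. By (b) and
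(c), therefore, $g_*\varphi$ and $\varphi$ have the same jump along every curve
other than $\gamma_0$. Along $\gamma_0$ the two terms of $g_*\varphi$ have jumps
$\rho_*(\varphi|\gamma_0)$ and $-\rho_*(\varphi|\gamma_0)$, which cancel. So
$\nabla\varphi$ has no jumps. The leading term $c\,du^2/u^2$ of $\varphi$ at $o$
is invariant under $\rho$, so $\nabla\varphi$ is integrable. Its singularities at
the points of $A_{N+1}$ are then at most simple poles.

Now suppose $\nabla\varphi=0$. Let $M$ be the finite measure $|\varphi|1_{D^c}$.
Then $M\le f_*M$ on $D^c$. Set $Y_0=D^c$ and $Y_{k+1}=D^c\cap f^{-1}(Y_k)$. These
sets decrease, while
\[ M(Y_k)\le(f_*M)(Y_k)=M(Y_{k+1}). \]
Hence $\varphi$ vanishes almost everywhere on the set of points outside $D$ whose
orbits enter $D$. Every component of $\chat\setminus\Gamma$ other than $D$ meets
$J$, and so contains an open set of such points. Thus $\varphi=0$ outside $D$.
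There is no jump along $\gamma_0$, so $\varphi=0$ on $D$ as well.
\end{proof}

\subsection{The free parameters}

\begin{lemma}\label{codim}
For large $N$, the image $\nabla\calq$ has codimension at least $n-1+m$ in
$Q(A_{N+1})$.
\end{lemma}

\begin{proof}
Let $\omega_l$ be $du^2/u^2$ on $B_l$ and zero elsewhere. It is integrable, and
by lemma~\ref{boundary} it is holomorphic off $E$.

Define a Beltrami differential $\mu_l$ as follows. For $l\le m$, set it equal to
$\overline{\omega_l}/|\omega_l|$ on $B_l\cap D$. For $l>m$, use the same formula
on $B_l$. Spread it by pulling back under the iterates of $g$, and set it equal
to zero elsewhere. This is consistent because rotations preserve $du^2/u^2$. The
result is bounded, vanishes near $o$, and satisfies $g^*\mu_l=\mu_l$. Therefore
\[ \int\mu_l\,\nabla\varphi=0\qquad\text{for all }\varphi\in\calq. \]
It remains to show that the $\mu_l$ are independent as functionals on
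$Q(A_{N+1})$.

If $k\neq l$, then $\mu_k=0$ on $B_l$. Hence the matrix $(\int\mu_k\omega_l)$ is
diagonal with positive diagonal entries. Each $\mu_k$ is supported in the open
set $O$ of points whose orbits meet $D$ or an ordinary ring. If a singular orbit
of $g$ meets $O$, its closure consists of finitely many points and circles. If it
does not, its closure misses $O$. So $\mu_k=0$ almost everywhere on $E$.

By theorem~\ref{bers}, for large $N$ we can replace the $\omega_l$ by elements of
$Q(A_{N+1})$ and change the matrix as little as we wish. It then remains
invertible.
\end{proof}

\begin{proof}[Proof of proposition~\ref{count}]
Lemmas~\ref{dimension}, \ref{injective} and~\ref{codim} give, for large $N$,
\[ (|A_N|-3+n)+(n-1+m)\le|A_{N+1}|-3. \]
By \eqref{growth}, this implies $2n-1+m\le q$.
\end{proof}

\section{Construction of the extremal maps}

\subsection{Gluing model planes}

Let $\mathcal T$ be a finite tree with at least one edge. Let $\tau$ be an
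automorphism of $\mathcal T$, no power of which reverses an edge. To each vertex
$v$ attach a sphere $\chat_v$, with distinct \emph{marked points} $x_{v,e}$
indexed by the edges $e$ at $v$. Let $R_v:\chat_v\to\chat_{\tau v}$ be
nonconstant rational functions. We allow one of them to be transcendental
instead, with finitely many singular values and an unmarked essential
singularity. Assume the following.
\begin{enumerate}
\item[(i)] $R_v(x_{v,e})=x_{\tau v,\tau e}$, and $x_{v,e}$ is not a critical
point.
\item[(ii)] For each edge $e=vw$, the first return maps at $x_{v,e}$ and
$x_{w,e}$ have multipliers $e^{2\pi i\theta_e}$ and $e^{-2\pi i\theta_e}$, with
$\theta_e$ Diophantine.
\item[(iii)] Each cycle of vertices contains a $v$ for which $R_v$ is not a
M\"obius transformation.
\end{enumerate}
Let $S_0$ be the set of unmarked singular values of all the $R_v$, in the
disjoint union of the spheres. Our last assumption is what allows us to save a
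singular value.
\begin{enumerate}
\item[(iv)] Whenever a marked point $x_{v,e}$ is a singular value, $S_0$ contains
a point $y_{v,e}$ in the sphere of a vertex that $e$ separates from $v$.
\end{enumerate}

\begin{prop}\label{glue}
There is a map with at most $|S_0|$ singular values that has a separate cycle of
Herman rings for each cycle of edges of $\mathcal T$. It is transcendental if
and only if one of the $R_v$ is.
\end{prop}

\begin{proof}
By Siegel's theorem there are coordinates $u=u_{v,e}$, centered at the marked
points, in which each $R_v$ is a rotation. By (ii) we may choose them so that at
each step the rotations at the two ends of an edge are inverse to each other.
Scale them so that the disks $\{|u|\le3\}$ are pairwise disjoint and contain no
critical point, no essential singularity and no point of $S_0$.

Let $P_v$ be $\chat_v$ with the disks $\{|u|<1\}$ removed. For each edge $e=vw$,
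glue $P_v$ to $P_w$ by the relation $u_{v,e}u_{w,e}=1$. The result is a Riemann
sphere $\Sigma$, and we regard $S_0$ as a subset of it. For each edge, $\Sigma$
contains a gluing circle $C_e$ and an annulus $Z_e=\{1/3\le|u_{v,e}|\le3\}$. Let
$Z$ be the union of the $Z_e$.

We construct quasiconformal homeomorphisms $\Phi_v:\chat_v\to\Sigma$. Outside the
disks $\{|u|<1/2\}$, let $\Phi_v$ be the natural identification. For an edge $e$
at $v$, let $Y$ be the component of $\Sigma\setminus Z_e$ that does not meet
$P_v$. Map $\{|u_{v,e}|<1/3\}$ conformally onto $Y$. If $x_{v,e}$ is a singular
value, choose this map so that it sends $x_{v,e}$ to $y_{v,e}$. On
$\{1/3\le|u_{v,e}|\le1/2\}$ interpolate by a diffeomorphism onto the
corresponding part of $Z_e$. Thus $\Phi_v$ is conformal outside $\Phi_v^{-1}(Z)$.

Define
\[ G=\Phi_{\tau v}\circ R_v\quad\text{on }P_v. \]
The definitions agree on the circles $C_e$, and $G$ maps $Z_e$ onto $Z_{\tau e}$
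by a rotation. The map $G$ is quasiregular, and it is conformal outside
$G^{-1}(Z)\setminus Z$. An orbit visits this set at most once. Hence, if we pull
back the complex structure of $Z$ by the iterates of $G$ and keep the given
structure elsewhere, we obtain an invariant structure with bounded dilatation.
Straightening it conjugates $G$ to a holomorphic map $f$, which is transcendental
exactly when some $R_v$ is. The singular values of $G$ are images under the
$\Phi_{\tau v}$ of singular values of the $R_v$. By construction they all lie in
$S_0$.

We use the same names for the images of $P_v$ and $C_e$ under the straightening.
Each $C_e$ is an invariant curve in a Siegel disk or a Herman ring of $f$. No
$P_v$ is contained in such a rotation domain. If it were, it would contain no
critical point and no essential singularity. Then $R_v$ would be a M\"obius
transformation, and $f(P_v)=P_{\tau v}$ would also lie in a rotation domain.
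Repeating this contradicts (iii).

Each side of $C_e$ contains some $P_v$, so $C_e$ is not in a Siegel disk. The
closed annulus between two of the circles also contains some $P_v$, so different
circles lie in different Herman rings. These rings are permuted in the same way
as the edges.
\end{proof}

\subsection{The central map}

From now on fix a Diophantine number $\theta$, and in this section let
$\la=e^{2\pi i\theta}$.

\begin{lemma}\label{center}
There is a cubic rational map with a cycle
$x_0\mapsto x_1\mapsto x_2\mapsto x_0$ of multiplier $\la$, whose critical values
are $x_0$, $x_1$ and one point outside the cycle.
\end{lemma}

\begin{proof}
The polynomial $T(z)=z^3-3z$ has critical values $2,-2,\infty$. It satisfies
\[ T(\pm2)=\pm2,\qquad T'(\pm2)=9,\qquad T(z)^2-4=(z^2-4)(z^2-1)^2. \]
Choose $t$ with $t^2=1+243/\la$. Then $t\ne\pm1,\pm2$, so $T(t)\ne\pm2$. Let $L$
be the M\"obius transformation with
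\[ L(2)=-2,\qquad L(-2)=t,\qquad L(T(t))=2. \]
The map $L\circ T$ has the cycle $x_0=-2$, $x_1=t$, $x_2=2$, and its critical
values are $x_0$, $x_1$ and $L(\infty)$.

Every M\"obius transformation satisfies
\[ L'(a)L'(b)L'(c)=
\frac{(L(a)-L(b))(L(b)-L(c))(L(c)-L(a))}{(a-b)(b-c)(c-a)}. \]
For $(a,b,c)=(2,-2,T(t))$ the right side is
$(t^2-4)/(T(t)^2-4)=(t^2-1)^{-2}$. The multiplier of the cycle is therefore
\[ 9\cdot9\cdot3(t^2-1)\cdot(t^2-1)^{-2}=\frac{243}{t^2-1}=\la. \qedhere \]
\end{proof}

\subsection{Sharpness}

\begin{proof}[End of the proof of the Main Counting Theorem]
For $q=4$, take a tree with one edge and let $\tau$ be the identity. Mark $0$ in
both spheres. Use $\la z+z^2$ at one vertex, and either $\bar\la z+z^2$ or
$\bar\la\tan z$ at the other. Proposition~\ref{glue} gives one cycle of rings and
at most four singular values.

For $q\ge5$ it suffices to obtain $n$ cycles from $2n+1$ singular values, for
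each $n\ge2$. Let $\mathcal T$ be a tripod with three arms of $n$ edges each.
Label the vertices on arm $i\in\ZZ/3\ZZ$ by $(i,1),\dots,(i,n)$, starting next to
the center. Let $\tau$ fix the center and send $(i,j)$ to $(i+1,j)$. There are
$n$ cycles of edges.

At the center use the map of lemma~\ref{center}, with $x_i$ as the marked point
for arm $i$. At $(i,j)$ mark $0$ for the edge leading toward the center and, if
$j<n$, mark $\infty$ for the other edge. Set $\la_j=\la^{(-1)^j}$ and define
\[ R_{(0,j)}(z)=z\,\frac{z+\la_j}{\la_jz+1}\quad(1\le j<n),\qquad
R_{(2,n)}(z)=\la_nz+z^2\ \text{ or }\ \la_n\tan z. \]
Let all the other $R_v$ be the identity. The quadratic map $R_{(0,j)}$ has
multiplier $\la_j$ at both $0$ and $\infty$, so (i), (ii) and (iii) hold.

Each of the $n$ maps just defined has two singular values, and neither is marked.
Those of $R_{(0,j)}$ lie on arm $1$, and those of $R_{(2,n)}$ lie on arm $0$. The
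only marked singular values are $x_0$ and $x_1$. Since $n\ge2$, both arm $0$ and
arm $1$ carry points of $S_0$, so (iv) holds. The central map contributes one
further point to $S_0$, and $|S_0|=2n+1$. Proposition~\ref{glue} now gives the
required rational and transcendental maps.
\end{proof}

\section{A Herman ring without critical points}

The surgery of the previous section introduces critical points. To avoid them we
glue two models along a line, rather than a circle, and apply Nevanlinna's
theorem. Below, $\eps>0$ is small, and all constants are independent of $\eps$.

\subsection{The surface}

Let $\mathcal A=\mathrm{Bi}/(2\,\mathrm{Ai})$, where $\mathrm{Ai}$ and
$\mathrm{Bi}$ are the Airy functions. It has no critical points, and it has
exactly three logarithmic singularities, over $\infty$ and $\pm i/2$. Its poles
are the zeros of $\mathrm{Ai}$. The preimage of
$\{|w|>1/2\}\cup\{\infty\}$ consists of one tract, on which $\log\mathcal A$ is a
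conformal coordinate, and of disks around the poles, which are mapped
conformally. Fix one pole $x$.

Remove from $\CC$ the part of the tract where $|\mathcal A|>1/\eps$, and take two
copies of the closed half-plane that remains. Define $F=\eps\mathcal A$ on the
first copy and $F=1/(\eps\mathcal A)$ on the second. On each boundary line $F$ is
a universal covering of the unit circle. Glue the two lines so that the
coordinate $\log(\eps\mathcal A)$ on the first equals $-\log(\eps\mathcal A)$ on
the second.

We obtain a simply connected surface spread over $\chat$ by $F$. It has four
logarithmic branch points, over $\pm i\eps/2$ and $\pm2i/\eps$, and no others. By
theorem~\ref{nev} it is a plane, and on that plane $F$ has a quadratic Schwarzian
derivative. Identify the surface with $\chat\setminus\{1\}$ so that the first
copy of $x$ is $\infty$ and the second is $0$. Then $F$ fixes $0$ and $\infty$.

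The inverse branch $h_0$ of $F$ that fixes $0$ is univalent on
$\{|w|<2/\eps\}$. The branch $h_\infty$ that fixes $\infty$ is univalent on
$\{|w|>\eps/2\}$. Their images are disjoint, since they lie in different copies.
By Koebe's distortion theorem there are $a,b\neq0$ such that
\begin{equation}\label{koebe}
\log\frac{h_0(w)}{aw}=O(\eps|w|)\quad(|w|\le1/\eps),\qquad
\log\frac{h_\infty(w)}{bw}=O(\eps/|w|)\quad(|w|\ge\eps).
\end{equation}

\begin{lemma}\label{kappa}
The number $k=|b/a|^{1/2}$ satisfies $c\,\eps^{-1}\le k\le C\eps^{-3/2}$ for
positive constants $c$ and $C$.
\end{lemma}

\begin{proof}
Let $K_0=h_0(\{|w|\le1/\eps\})$ and $K_\infty=h_\infty(\{|w|\ge\eps\})$. By
\eqref{koebe}, the modulus of a point on $\partial K_0$ is comparable to
$|a|/\eps$, and on $\partial K_\infty$ it is comparable to $|b|\eps$. The two
disks are disjoint, which gives the lower bound. It also follows that their
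extremal distance $d$ satisfies
\begin{equation}\label{lower}
2\pi d\ge\log(k^2\eps^2)-O(1).
\end{equation}

Let $\Lambda=\log(1/\eps)$. The parts of the two tracts where
$1\le|\mathcal A|\le1/\eps$ form a strip $|\Re\log F|\le\Lambda$ in the glued
surface. In this strip take the rectangle $|\Im\log F|\le2\pi$. In the plane of
$\mathcal A$, fix a smooth band that joins the segment
$\{\Re\log\mathcal A=0,\ |\Im\log\mathcal A|\le2\pi\}$ in the tract to the curve
$|\mathcal A|=1$ around $x$. The band does not depend on $\eps$.

Attach a copy of the band to each end of the rectangle. This gives an embedding
$\Psi$ of $[-\Lambda-1,\Lambda+1]\times[-2\pi,2\pi]$ whose horizontal lines join
$K_\infty$ to $K_0$. It is conformal on the middle part, and on the two end parts
its dilatation is bounded by a constant $K$.

Consider any conformal metric, of area $\alpha$, in which all curves from
$K_\infty$ to $K_0$ have length at least $\delta$. Integrating over the
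horizontal lines and applying the Cauchy--Schwarz inequality gives
\[ (4\pi\delta)^2\le\alpha\iint\frac{|\Psi_x|^2}{\mathrm{Jac}\,\Psi}
\le\alpha\cdot4\pi(2\Lambda+2K). \]
Thus $2\pi d\le\Lambda+K$. With \eqref{lower} this gives $k^2=O(\eps^{-3})$.
\end{proof}

\subsection{The ring}

\begin{proof}[Proof of the Nevanlinna Ring Theorem]
For $|t|\le2$ set
\[ \nu=\sqrt{ab}\;e^{-\pi i(\theta+t)},\qquad f_t=\nu F. \]
Then $|\nu|$ is comparable to $|a|k=|b|/k$. The maps $H_0(z)=h_0(z/\nu)$ and
$H_\infty(z)=h_\infty(z/\nu)$ are inverse branches of $f_t$.

Let $r=|ab|^{1/2}k^{1/2}$, and write $z=re^{2\pi i\zeta}$ with $|\Im\zeta|<1$.
Then $|z/\nu|$ is comparable to $k^{1/2}$. By lemma~\ref{kappa},
$\eps k^{1/2}=O(\eps^{1/4})$, so \eqref{koebe} gives
\[ H_0(z)=\frac{a}{\nu}\,z\,(1+O(\eps^{1/4})). \]
In particular $|H_0(z)/\nu|$ is comparable to $k^{-1/2}$, and \eqref{koebe}
applies a second time:
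\[ H_\infty(H_0(z))=\frac{ab}{\nu^2}\,z\,(1+O(\eps^{1/4}))
=e^{2\pi i(\theta+t)}z\,(1+O(\eps^{1/4})). \]
In the coordinate $\zeta$ this map is
$\zeta\mapsto\zeta+\theta+t+\psi_t(\zeta)$, where $\psi_t$ depends
holomorphically on $t$ and $\|\psi_t\|=O(\eps^{1/4})$.

Let $\ell$ be the function of theorem~\ref{arnold}. For small $\eps$, Rouch\'e's
theorem gives a $t$ with $|t|<1$ and $t=\ell(\psi_t)$. For this $t$ there is an
annulus, separating $0$ from $\infty$, on which $H_\infty\circ H_0$ is
conformally conjugate to an irrational rotation. The same is true of its inverse
$f_t^2$. The annulus therefore lies in a Siegel disk or a Herman ring of $f_t$.

The points $0$ and $\infty$ are fixed by $f_t$, with multipliers $\nu/a$ and
$b/\nu$. Both have modulus comparable to $k$, so for small $\eps$ both points are
repelling. The annulus thus has Julia points on each side, and it lies in a
Herman ring. Conjugating by a M\"obius transformation that sends $1$ to $\infty$
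gives the required function.
\end{proof}

\section{Concluding Remarks}

The results above leave several questions open.
\begin{itemize}
\item For functions without critical points we have shown that the largest number
of cycles is $0$ when $q\le3$ and $1$ when $q=4$. Is it equal to $h(q)$ for every
$q$?
\item For odd $q$, the rings of our extremal maps have period three. Which
periods, and which degrees, are possible when $q=2n+1$?
\item Proposition~\ref{glue} leaves the moduli and twists of the rings free. Do
these parameters describe a whole component of the set of extremal maps with
given rotation numbers, in the way that the model plane of \cite{CJK} describes
the shift locus?
\end{itemize}

\end{document}
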